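\documentclass[aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Exact stability threshold of junction-vortex arrays in linearly coupled Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stripe phase of a spin-orbit-coupled condensate has been identified with an array of corotating Josephson vortices, which is known in closed form when the gauge field is switched off [H. Qiu, D. Zhang, and A. Mu\~noz Mateo, arXiv:2011.00478]. The stability of these arrays has so far been assessed numerically or by approximate criteria. Here we determine it exactly within the 1D mean-field equations. An infinite array with elliptic parameter $m$ and density contrast $\delta$ is dynamically stable if and only if $m\geq\delta(1+\delta^3)/(1-\delta^2)^2$. If this holds, the array is a local energy minimum on rings of any length. If it fails, the array is dynamically unstable on every sufficiently long ring. We also obtain the exact metastability condition for each number of vortices on a ring, and the superfluid fraction, which vanishes at the threshold. Arrays strictly inside the stable region remain metastable in a weak gauge field, whereas counter-rotating arrays are never energy minima.
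\end{abstract}

\maketitle

\section{Introduction}

A superfluid whose density is periodically modulated can decay in two ways: its flow can break down, or its crystalline pattern can deform. Both possibilities are present in the striped Bose-Einstein condensates (BECs) produced by synthetic spin-orbit coupling \cite{Lin2011,Li2017}. Qiu, Zhang, and Mu\~noz Mateo \cite{Qiu2020} traced the stripes to an array of Josephson vortices between the two spin components, analogous to the arrays of long superconducting junctions \cite{Owen1967}. They wrote the corotating and counter-rotating arrays at zero gauge field in terms of elliptic functions, and proposed that such arrays can be metastable. Related vortex phases of coupled wires in a synthetic magnetic field have been studied recently \cite{Middleton2026}.

The present paper asks exactly when the arrays are stable. For an isolated vortex \cite{Son2002,Kaurov2005}, the question has been addressed by numerical and variational methods \cite{Qadir2012,Shamailov2018,Ihara2019}. There is also an analytical proof for the related Bloch wall \cite{Woodford2008}, which covers the perturbations that keep the two components complex conjugate. For arrays, Ref.~\cite{Qiu2020} computed Bogoliubov frequencies on a ring at one value of the interaction. Usui and Takeuchi \cite{Usui2015} had mapped the stability of soliton trains by imaginary-time evolution, and described it with two estimates based on the local counterflow velocity. To our knowledge, no exact stability boundary is known for the arrays.

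We show below that the boundary for the infinite corotating array is a cubic curve. The energy of a perturbation reduces to two scalar Hill operators, and both can be solved at zero energy. This settles energetic stability. A comparison of the two operators then shows that, for the infinite array, every energetic instability is accompanied by a dynamical one.

\section{Pseudo-spin-$1/2$ BEC}

We use the Gross-Pitaevskii model of Ref.~\cite{Qiu2020},
\begin{equation}
i\hbar\,\partial_t\Psi_{\uparrow,\downarrow}=\left[\frac{(\hat p\pm\hbar k_\ell)^2}{2M}+g|\Psi_{\uparrow,\downarrow}|^2\right]\Psi_{\uparrow,\downarrow}-\frac{\hbar\Omega}{2}\Psi_{\downarrow,\uparrow},
\label{eq:gp}
\end{equation}
with atomic mass $M$, interaction $g>0$, linear coupling $\Omega>0$, and gauge momentum $\hbar k_\ell$. Let $k$ be the wavenumber in the argument of the elliptic functions below. We measure lengths in units of $1/k$, energies in units of $\varepsilon=\hbar^2k^2/2M$, times in units of $\hbar/\varepsilon$, and densities in units of $\varepsilon/g$. A stationary state $(\Psi_\uparrow,\Psi_\downarrow)=(\psi,\psi^*)e^{-i\mu t}$ obeys
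\begin{equation}
-D^2\psi+(n-\mu)\psi-\nu\psi^*=0,\qquad D=\partial_x+ik_\ell,\quad n=|\psi|^2,\quad \nu=\frac{\hbar\Omega}{2\varepsilon}.
\label{eq:stat}
\end{equation}
At $k_\ell=0$, the corotating arrays of Ref.~\cite{Qiu2020} are
\begin{equation}
\psi=a\sn(x,m)+ib\cn(x,m),\qquad b^2=B,\quad a^2=B+2m,\quad \nu=\frac m2,\quad \mu=B+1+\frac m2,
\label{eq:array}
\end{equation}
with $0<m<1$ and $B>0$. The vortices are a distance $2K$ apart, where $K=K(m)$ is the complete elliptic integral of the first kind. A ring with $2j$ vortices has length $4jK$. We abbreviate
\begin{equation}
\begin{gathered}
z=\sn^2x,\qquad n=B+2mz,\qquad \tilde n=B+2m(1-z),\\
A=a^2b^2,\qquad c=B+m,\qquad G=4-4m-2B .
\end{gathered}
\end{equation}
Thus $B$ is the density of each component at a vortex core. The contrast of the stripes is
\begin{equation}
\delta=\frac{n_{\max}-n_{\min}}{n_{\max}}=\frac{2m}{B+2m}.
\end{equation}

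Any perturbation can be written as $\delta\Psi_\uparrow=(X+iY)e^{-i\mu t}$ and $\delta\Psi_\downarrow=(X-iY)^*e^{-i\mu t}$, with complex $X$ and $Y$. Linearizing Eq.~(\ref{eq:gp}) gives
\begin{equation}
\partial_tX=L_-Y,\qquad \partial_tY=-L_+X,\qquad L_\pm f=-D^2f+(2n-\mu)f\pm\psi^2f^*-\nu f^* .
\label{eq:bog}
\end{equation}
We regard $\psi$, $X$, and $Y$ as vectors in the plane. Then $L_\pm=-D^2+U_\pm(x)$ with real symmetric $2\times2$ matrices $U_\pm$, and the operators are complexified as usual to discuss normal modes. The Bogoliubov frequencies solve $L_-L_+X=\omega^2X$. The second-order change of the grand-canonical energy is $2Q_+[X]+2Q_-[Y]$, where $Q_\pm[f]=\langle f,L_\pm f\rangle$. Translations and phase rotations supply the zero modes $L_+\psi'=0$ and $L_-\psi=0$.

Since $\psi(x+2K)=-\psi(x)$, we label the Bloch sectors by $f(x+2K)=-e^{i\theta}f(x)$. The infinite array admits all real $\theta$, and the ring admits $\theta=\pi l/j$ with integer $l$. We call a state \emph{dynamically stable} if all its frequencies are real. We call a state on a ring \emph{metastable} if $Q_++Q_-$ is positive on perturbations that conserve the particle number, apart from the two zero modes. A metastable state is a strict local energy minimum modulo the symmetries, and is therefore orbitally stable under the nonlinear evolution \cite{GSS}.

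\section{Hill equations for the excitations}

Each zero mode removes one of the two components of the problem, as in Jacobi's factorization of the second variation. The argument holds for any $k_\ell$. Let $u=R\,e$ be a nowhere vanishing solution of $Lu=0$, with $e=(\cos\chi,\sin\chi)$. Put $e_\perp=(-\sin\chi,\cos\chi)$ and $w=\chi'+k_\ell$, so that $De=we_\perp$ and $De_\perp=-we$. We decompose $f=\gamma u+\eta e_\perp$.

Because $L(\gamma u)=-\gamma''u-2\gamma'Du$, the first part contributes $\int R^2|\gamma'|^2dx$ to $Q$, and the cross term is $-4\,\mathrm{Re}\int Rw\,\eta^*\gamma'dx$. The second part contributes $\int[|\eta'|^2+(w^2+e_\perp\cdot Ue_\perp)|\eta|^2]dx$. Completing the square,
\begin{equation}
Q[f]=\int|R\gamma'-2w\eta|^2dx+\langle\eta,\cH\eta\rangle,\qquad \cH=-\partial_x^2+V,\quad V=e_\perp\cdot Ue_\perp-3w^2 .
\label{eq:square}
\end{equation}
The equation $Lf=0$ becomes
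\begin{equation}
R(R\gamma'-2w\eta)=J,\qquad \cH\eta=2wJ/R,
\label{eq:zero}
\end{equation}
with constant $J$.

Two consequences follow. First, $\gamma$ and $\eta$ are multiplied by $e^{i\theta}$ over one period, so for $e^{i\theta}\neq1$ the function $\gamma$ can always be chosen to cancel the square in Eq.~(\ref{eq:square}). In these sectors the lowest eigenvalues of $L$ and $\cH$ have the same sign. Second, the system (\ref{eq:zero}) is triangular. The Floquet multipliers of $Lf=0$, in the convention above, are therefore $1$, $1$, and the two multipliers of $\cH\eta=0$.

We take $u=\psi$ for $L_-$ and $u=\psi'$ for $L_+$. With $\chi_-=\arg\psi$ and $\chi_+=\arg\psi'$,
\begin{equation}
V_\pm=2n-\mu\mp n\cos(2\chi_--2\chi_\pm)+\nu\cos2\chi_\pm-3(\chi_\pm'+k_\ell)^2 .
\label{eq:Vgen}
\end{equation}
For the array (\ref{eq:array}), neither $\psi$ nor $\psi'=\dn x\,(a\cn x-ib\sn x)$ vanishes, and
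\begin{equation}
\begin{gathered}
\chi_-'=-\frac{ab\dn x}{n},\qquad \chi_+'=-\frac{ab\dn x}{\tilde n},\qquad n\sin^2(\chi_--\chi_+)=\frac A{\tilde n},\\
m\cos2\chi_-=c-\frac An,\qquad m\cos2\chi_+=c-\frac A{\tilde n},\qquad 2\dn^2x=B+2-n=\tilde n+\frac G2 .
\end{gathered}
\label{eq:angles}
\end{equation}
Hence
\begin{equation}
V_-=3n-1-\frac B2+\frac An-\frac{3A(B+2)}{2n^2},\qquad
V_+=\frac{3B}2+2m-1-\tilde n-\frac{3AG}{4\tilde n^2}.
\label{eq:V}
\end{equation}

We recall some standard facts on Hill operators with an even potential of period $2K$ \cite{Eastham,Johnson1982}. Let $\lambda(\theta)$ be the lowest band, and let $\vartheta\geq0$ be the rotation number at zero energy, that is, $\pi$ times the mean number of zeros per period of a real solution of $\cH\eta=0$.
\begin{itemize}
\item $\vartheta$ depends continuously on the potential, and $\vartheta=0$ if and only if $\lambda(0)\geq0$.
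\item For $0<\theta\leq\pi$, one has $\lambda(\theta)>0$ if and only if $\vartheta<\theta$.
\item The multipliers are real if and only if $\vartheta$ is a multiple of $\pi$. Otherwise they are $e^{\pm i\vartheta}$.
\item $\vartheta=\pi$ if and only if zero lies in the closed interval between the two lowest antiperiodic eigenvalues. The multipliers are then negative, and the monodromy matrix is $-1$ only if both eigenvalues vanish. One of the two is the lowest eigenvalue $\lambda_*$ on $[0,K]$ with $\eta'(0)=\eta(K)=0$.
\end{itemize}

\section{Analytical solutions}

Both Hill equations can be solved in closed form. The identities in this section are checked by substitution. For functions of $z$ one uses $f''=4pf_{zz}+2p_zf_z$ and $f_1'f_2'=4pf_{1z}f_{2z}$, with $p=z(1-z)(1-mz)$.

For the first operator,
\begin{equation}
\cH_+\sqrt{\tilde n}=-AG\,\tilde n^{-3/2}.
\label{eq:plus}
\end{equation}
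Pairing this identity with the positive periodic ground state shows that the bottom of the spectrum has the sign of $-G$. So $\vartheta_+=0$ for $G\leq0$. For $G>0$, Eq.~(\ref{eq:plus}) says that $\sqrt{\tilde n}\exp(\pm i\sqrt{AG}\int dx/\tilde n)$ solve $\cH_+\eta=0$, and thus
\begin{equation}
\vartheta_+=\sqrt{AG}\int_0^{2K}\frac{dx}{\tilde n}.
\label{eq:thplus}
\end{equation}

The second operator is governed by three polynomials,
\begin{equation}
P=B^3-2(1-2m)B^2-4mB-8m^2,\qquad \alpha=3-8m-2B,\qquad \beta=3+m-2B .
\label{eq:P}
\end{equation}
By Descartes' rule, $P$ has a single positive root $B_c(m)$. At $B=2-2m$ it equals $-8m^2(2-m)$, and at $B=(3+m)/2$ it equals $-9(1-m)^3/8$. Therefore
\begin{equation}
B_c>2-2m,\qquad B_c>(3+m)/2>2m .
\label{eq:order}
\end{equation}
The substitution $\eta=s/\sqrt n$ gives
\begin{equation}
\sqrt n\,\cH_-\frac{s}{\sqrt n}=-s''+\frac{n'}{n}s'+Ws,\qquad W=3n+c-\frac{2c(B+2)}{n}.
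\end{equation}
For $s_0=(B+4m-6mz)\dn x$ and $s_1=(3+m-4mz)\cn x$ one finds
\begin{align}
\sqrt n\,\cH_-\frac{s_0}{\sqrt n}&=\frac{2P\dn x}{n},\label{eq:s0}\\
\sqrt n\,\cH_-\frac{s_1}{\sqrt n}&=-\beta\left(s_1+\frac{4m\cn^3x\,\dn^2x}{n}\right).\label{eq:s1}
\end{align}
The function $s_1/\sqrt n$ is positive on $[0,K)$ and satisfies the boundary conditions that define $\lambda_*$. Pairing Eq.~(\ref{eq:s1}) with the corresponding ground state shows that $\lambda_*$ has the sign of $-\beta$. In the same way, $\lambda(0)$ has the sign of $P$ when $B>2m$, because $s_0$ is then positive. When $B\leq2m$, we have $P<0$ and $\lambda(0)<\lambda_*<0$. For all parameters, then, the operator $\cH_-$ satisfies
\begin{equation}
\operatorname{sgn}\lambda(0)=\operatorname{sgn}P,\qquad \operatorname{sgn}\lambda_*=-\operatorname{sgn}\beta .
\label{eq:signs}
\end{equation}

The general solution follows from Hermite's device for the Lam\'e equation \cite{WW}, which is to seek a polynomial product of two solutions. The cubic
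\begin{equation}
S=\alpha B^2(1-z)+\beta a^4z+12m^2(B+3+m-3mz)\,z(1-z)
\label{eq:S}
\end{equation}
satisfies $S'^2-2SS''+2(n'/n)SS'+4WS^2=8P\alpha\beta\,n^2$. In terms of $F=S/n$ this reads
\begin{equation}
F'^2-2FF''+4V_-F^2=-4C^2,\qquad C^2=-2P\alpha\beta .
\label{eq:F}
\end{equation}
If $C^2>0$, then $F$ cannot vanish, and $\sqrt{|F|}\exp(\pm iC\int dx/|F|)$ solve $\cH_-\eta=0$. In that case
\begin{equation}
\vartheta_-=\sqrt{-2P\alpha\beta}\int_0^{2K}\frac{n\,dx}{|S|}.
\label{eq:thminus}
\end{equation}
Equations (\ref{eq:order}) and (\ref{eq:signs}) give the first line of the following table. The other lines are proved in Appendixes A and B.
\begin{equation}
\begin{array}{lll}
 & B\geq B_c: & \vartheta_+=\vartheta_-=0,\\
\text{(I)} & (3+m)/2<B<B_c: & 0\leq\vartheta_+<\vartheta_-<\pi,\\
\text{(II)} & 3/2-4m\leq B\leq(3+m)/2:\quad & \vartheta_-=\pi,\\
\text{(III)}\quad & 0<B<3/2-4m: & \pi<\vartheta_-<\vartheta_+<2\pi .
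\end{array}
\label{eq:regions}
\end{equation}

The stability of the arrays can now be read off. \emph{On a ring with $2j$ vortices, the array (\ref{eq:array}) is metastable if and only if}
\begin{equation}
\vartheta_-<\pi/j .
\label{eq:ring}
\end{equation}
Indeed, if Eq.~(\ref{eq:ring}) fails, $Q_-$ is not positive in the sector $\theta=\pi/j$, and perturbations $Y$ do not change the particle number at first order. If it holds, then $B>(3+m)/2$ and $\vartheta_+\leq\vartheta_-<\pi/j$, so both forms are positive in all allowed sectors with $e^{i\theta}\neq1$. Appendix A shows that, for $B>(3+m)/2$, they are also positive in the sector $\theta=0$, apart from the zero modes. For two vortices the condition is simply $B>(3+m)/2$.

Our main result concerns the infinite array. \emph{It is dynamically stable if and only if $P\geq0$, or equivalently}
\begin{equation}
m\geq\frac{\delta\,(1+\delta^3)}{(1-\delta^2)^2}.
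\label{eq:main}
\end{equation}
\emph{When this holds, the array is metastable on every ring. When it fails, the array is dynamically unstable on every sufficiently long ring with the same $m$ and $B$.} The two forms of the condition agree because $B=2m(1-\delta)/\delta$ gives
\[
P=\frac{8m^2}{\delta^3(1+\delta)}\left[m(1-\delta^2)^2-\delta(1+\delta^3)\right].
\]
For $P\geq0$, both $L_+$ and $L_-$ are nonnegative by Eq.~(\ref{eq:square}), so $\omega^2\geq0$ in every sector, and Eq.~(\ref{eq:ring}) holds for every $j$. The converse is not automatic, since an energy saddle can have a real spectrum. It is proved in Appendix C.

In physical units, with the sound speed $c_s=\sqrt{gn_{\max}/M}$, Eq.~(\ref{eq:main}) becomes
\begin{equation}
\frac{\hbar k}{M}\leq c_s\,\frac{1-\delta^2}{\sqrt{1+\delta^3}},\qquad \delta=\frac{2\hbar\Omega}{gn_{\max}} .
\label{eq:landau}
\end{equation}
For $\delta\to0$ this is Landau's criterion. For widely separated vortices, $m\to1$, the threshold tends to $\delta=1/2$, or $\nu/\mu=1/7$. This is close to the value $0.1413$ at which Shamailov and Brand \cite{Shamailov2018} found numerically that the mass of one vortex changes sign.

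The two estimates of Ref.~\cite{Usui2015}, evaluated for the present model with the exact densities, read $B=3/2$ and $B=2-2m$. The second is the exact threshold of $L_+$, but by Eq.~(\ref{eq:order}) the operator $L_-$ always fails earlier. The corotating arrays found numerically stable in Ref.~\cite{Qiu2020} have $gN/L=\hbar^2(2\pi/L)^2/M$ for $N$ particles on a ring of length $L$, which implies $B<1$. They are therefore energy saddles, and their dynamical stability is a finite-size effect.

The threshold has a direct superfluid meaning. For $L_-$, the function $\gamma$ is a phase common to both components, and $J$ is proportional to the total particle current. By Eq.~(\ref{eq:s0}), the system (\ref{eq:zero}) is solved by $\eta=s_0/\sqrt n$ and $J=-P/(ab)$, with
\begin{equation}
-ab\,\gamma'=\frac Pn+\frac{2As_0\dn x}{n^2}=3A-2cn+2c(\ln n)'' .
\label{eq:twist}
\end{equation}
This solution is the linear response to a phase twist, with the array at rest and the populations free to adjust. Let a bar denote the spatial average, so that $\bar n=B+2[1-E(m)/K]$, with $E(m)$ the complete elliptic integral of the second kind. The superfluid fraction is
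\begin{equation}
f_s=\frac{J}{\bar n\,\overline{\gamma'}}=\frac{P}{\bar n\,(3A-2c\bar n)} .
\label{eq:fs}
\end{equation}
Since $\bar n<a^2$, we have $3A-2c\bar n>a^2(B-2m)$, which is positive for $B>(3+m)/2$. The array thus loses stability exactly where its superfluid fraction falls to zero.

Two further consequences are derived in Appendix D. First, every array with $P>0$ continues to a striped state at small $k_\ell\neq0$ that is metastable on all rings, with a range of $k_\ell$ independent of the ring length. Second, the counter-rotating arrays of Ref.~\cite{Qiu2020} are never metastable. Those with elliptic parameter $m_0$ are dynamically unstable on every ring when $gn_{\min}>\hbar\Omega(1+3m_0)/2$.

\section{Experimental prospects}

The criterion (\ref{eq:main}) involves only the contrast and the spacing of the stripes. The spacing is $d=2\sqrt m\,K(m)\lambda_\Omega$, with $\lambda_\Omega=\sqrt{\hbar/2M\Omega}$, and it fixes $m$. A contrast of $1/3$, for example, requires $m\geq7/16$, or $d\gtrsim2.4\,\lambda_\Omega$. On any ring, metastability requires $B>(3+m)/2$, and hence $\delta<4m/(3+5m)<1/2$. Without a gauge field, these stripes cannot be metastable at a contrast of one half or more.

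Solitons of the relative phase have been observed in tunnel-coupled gases \cite{Schweigler2017}, and persistent currents in two-component rings \cite{Beattie2013}. In a double ring carrying opposite currents, the threshold could be approached by raising $\Omega$ or lowering the density. The failing perturbation belongs to the $Y$ sector, in which the density changes of the two components are opposite. Its first signature should therefore be a local population imbalance.

These results refer to the 1D mean-field model without intercomponent interaction. We have not determined the stability boundary at strong gauge field. Nor have we classified the dynamical stability of energy saddles on short rings, or of counter-rotating arrays below the density quoted above.

\appendix

\section*{Appendix A: Rotation numbers and the periodic sector}

We first locate $\vartheta_-$ in the three regions of Eq.~(\ref{eq:regions}). In regions I and III we have $C^2>0$, and the solutions given after Eq.~(\ref{eq:F}) have multipliers $e^{\pm i\vartheta_-}$. The value $\vartheta_-=\pi$ would make the monodromy matrix equal to $-1$ and force $\lambda_*=0$, contrary to Eq.~(\ref{eq:signs}). In region I, $\lambda(0)<0<\lambda_*$, so $0<\vartheta_-<\pi$. In region III, $\lambda_*<0$, so $\vartheta_->\pi$.

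In the interior of region II we have $C^2<0$. Differentiating Eq.~(\ref{eq:F}) gives $F'''=4V_-F'+2V_-'F$, so $F$ is a real quadratic form in the solutions of $\cH_-\eta=0$. Its discriminant $-4C^2$ is positive. Hence $F=\eta_1\eta_2$ with independent real solutions. Translation by a period preserves $F$ and has determinant one, so it maps each $\eta_i$ to a real multiple of itself. The monodromy is thus diagonalizable with real multipliers, and $\vartheta_-$ is a multiple of $\pi$.

At $\beta=0$ we have $\lambda_*=0$ and $\vartheta_-=\pi$. By continuity, $\vartheta_-=\pi$ throughout region II. In its interior the multipliers differ from $-1$, since otherwise the monodromy would be $-1$ and $\lambda_*$ would vanish.

We now show that, for $B>(3+m)/2$, each $L_\pm$ is nonnegative in the sector $\theta=0$, with kernel spanned by its zero mode $u$. By Eq.~(\ref{eq:regions}), $\vartheta_\pm<\pi$ in this range.

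If $\vartheta=0$, then $\cH\geq0$ and $Q\geq0$. Equality requires $R\gamma'=2w\eta$, with $\eta$ a multiple of the positive ground state of $\cH$. By Eq.~(\ref{eq:angles}), $w$ has a fixed sign. The periodicity of $\gamma$ then forces $\eta=0$, and $\gamma$ is constant.

If $0<\vartheta<\pi$, the multiplier $1$ of $Lf=0$ has algebraic multiplicity two. The kernel is one-dimensional provided that some solution obeys $f(x+2K)=-f(x)+\text{const}\times u(x)$ with a nonzero constant. For $L_-$, Eq.~(\ref{eq:twist}) gives such a solution, since $3A-2c\bar n>0$. For $L_+$, consider the rescaled arrays
\[
q\,[\hat a\sn(qx,\hat m)+i\hat b\cn(qx,\hat m)],\qquad q^2=m/\hat m,\qquad q^2(\hat b^2+1+\hat m/2)=\mu,\qquad \hat a^2=\hat b^2+2\hat m .
\]
They solve Eq.~(\ref{eq:stat}) with the same $\mu$ and $\nu$. Their vortex spacing $2K(\hat m)\sqrt{\hat m/m}$ has a positive derivative with respect to $\hat m$. Differentiating the family at $\hat m=m$ therefore gives the required solution.

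The kernel is thus one-dimensional for all $B>(3+m)/2$. The eigenvalues depend continuously on $B$, so the number of negative ones is constant in this range. It is zero for $B\geq B_c$, which proves the claim.

\section*{Appendix B: Comparison of the rotation numbers}

We assume $G>0$, since otherwise $\vartheta_+=0$. We prove that $\vartheta_+<\vartheta_-$ for $\beta\leq0$, and that $\vartheta_-<\vartheta_+$ for $\alpha\geq0$. These ranges include the endpoints of region II. Put $h=1-m/2$, so that
\begin{equation}
G=4h-2c,\qquad -2P=Gc^2+2m^2(5c+6h),\qquad 1-m=h^2-m^2/4 .
\label{eq:Pid}
\end{equation}
We change variables by $z=\sin^2\tau$ and $dx=d\tau/\sqrt{1-mz}$.

Equation (\ref{eq:thplus}) becomes $\vartheta_+=\pi\sqrt G\,\langle(1-mz)^{-1/2}\rangle$. Here the average is over $0\leq\tau\leq\pi$ with weight $1/\tilde n$, and $\langle z\rangle=a/(a+b)=1/2+m/(a+b)^2$. Since $G<4(1-m)$, we always have $0<\vartheta_+<2\pi$. Moreover,
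\begin{equation}
\frac{G}{h-m^2/(4c)}\leq\frac{\vartheta_+^2}{\pi^2}\leq G\,\frac{h+m^2/(a+b)^2}{1-m}.
\label{eq:plusbounds}
\end{equation}
The lower bound is Jensen's inequality with $(a+b)^2\leq4c$. The upper bound is the Cauchy-Schwarz inequality with $1/(1-mz)\leq1+mz/(1-m)$.

For $\vartheta_-$, write $S=\tilde S+36m^3z(1-z)^2$, where
\[
\tilde S=\alpha B^2(1-z)+\beta a^4z+\kappa z(1-z),\qquad \kappa=12m^2(B+3-2m).
\]
In region I, $S<0$ and so $|S|\leq|\tilde S|$. In region III, $S\geq\tilde S>0$. The substitution of $\tan\tau$ as integration variable gives, whenever the denominator is positive on $0\leq z\leq1$,
\[
\int_0^\pi\frac{N_0(1-z)+N_1z}{p_0(1-z)+p_1z\pm\kappa z(1-z)}\,d\tau=\frac{\pi\,(N_0/\sqrt{p_0}+N_1/\sqrt{p_1})}{\sqrt{(\sqrt{p_0}+\sqrt{p_1})^2\pm\kappa}} .
\]
We take $p_0=|\alpha|B^2$ and $p_1=|\beta|a^4$, and use $\beta-\alpha=9m$. With the upper sign in region III and the lower sign in region I, we obtain
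\begin{equation}
C\int_0^\pi\frac{N_0(1-z)+N_1z}{|\tilde S|}\,d\tau=\pi\,\mathcal N\sqrt{\frac{-2P}{\Gamma}},
\label{eq:int}
\end{equation}
where
\[
Z=\big(\sqrt{|\alpha|}+\sqrt{|\beta|}\big)^2,\qquad
\mathcal N=\frac{\sqrt{|\beta|}\,N_0/B+\sqrt{|\alpha|}\,N_1/a^2}{\sqrt Z},\qquad
\Gamma=c^2\pm\frac{18m^2c+\kappa}{Z}+\frac{81m^4}{Z^2}.
\]
The actual numerator in Eq.~(\ref{eq:thminus}) is $n/\sqrt{1-mz}$. It is convex in $z$, so it lies above its tangents and below its chord.

\emph{Region I.} The conditions $\beta<0<G$ imply $m<1/5$, $B>3/2$, $c<2$, $G<1$, and $|\beta|<1$. The tangent at $z=1/2$ has $N_0=(B-\xi)/\sqrt h$ and $N_1=(a^2+\xi)/\sqrt h$, with $\xi=mc/(4h)$. Since
\[
|\alpha|B^2-|\beta|a^4=9mB^2-4mc|\beta|>0,
\]
we get $\mathcal N\geq1/\sqrt h$. Since $Z\geq9m$, we get $\Gamma\leq c^2$. Equations (\ref{eq:Pid})--(\ref{eq:int}), with $(a+b)^2>6$, now give
\[
\frac{\vartheta_-^2}{\pi^2}\geq\frac{-2P}{hc^2}\geq\frac Gh(1+6m^2),\qquad
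\frac{\vartheta_+^2}{\pi^2}\leq G\,\frac{h+m^2/6}{1-m}\leq\frac Gh(1+m^2).
\]
Both bounds extend to $\beta=0$ by continuity, so $\vartheta_+<\vartheta_-$ for $\beta\leq0$.

\emph{Region III.} The chord has $N_0=B$ and $N_1=a^2/\sqrt{1-m}$. Since $\alpha<\beta$, we get $\mathcal N\leq[1+(1-m)^{-1/2}]/2$, and hence $\mathcal N^2\leq h/(1-m)$. Let $T=(\alpha+\beta)/2=3h-2c$. Then $Z\leq4T$, so
\[
\Gamma\geq\Gamma_0=c^2+\frac{3m^2(5c+6h-3m)}{2T}+\frac{81m^4}{16T^2}.
\]
Together with Eq.~(\ref{eq:plusbounds}), this gives
\begin{equation}
\frac{\vartheta_-^2}{\vartheta_+^2}\leq\frac{-2P}{G\Gamma_0}\left[1-\frac{m^2(h-c)}{4c(1-m)}\right],
\label{eq:ratio}
\end{equation}
which extends to $\alpha=0$ by continuity. Subtract the numerator of the right-hand side from $G\Gamma_0$ and multiply by $2T/m^2$. Using $3G-4T=2c$ and $G/T\geq4/3$, we see that the ratio is less than one if
\[
\Phi=2c(5c+6h)-9mG+\frac{27}{2}m^2-\frac{T(h-c)P}{c(1-m)}>0 .
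\]
With $c=hy$ and $m=ht$,
\[
\frac{\Phi}{h^2}=2y(5y+6)-18t(2-y)+\frac{27}2t^2+\frac{(3-2y)(1-y)\,[(2-y)y^2+t^2(5y+6)]}{y\,(1-t^2/4)},
\]
and $\alpha\geq0$ means $3-2y\geq9t/2$.

If $y\geq1$, then $t\leq2/9$, and the first three terms add up to at least $18$. The last term has modulus below one, because $(3-2y)(y-1)\leq1/8$. So $\Phi>0$.

If $y<1$, the last term is positive, and dropping the factor $1-t^2/4$ decreases it. This leaves
\[
\frac\Phi{h^2}\geq\Big(18-\tfrac32y-13y^2+10y^3\Big)\frac{t^2}{y}+\big(18-3y+9y^2-2y^3\big)\,y-18t(2-y).
\]
The two cubics exceed $9(2-y)$ by $y(15/2-13y+10y^2)$ and $y(6+9y-2y^2)$, respectively, and both differences are positive. Since $t^2/y+y\geq2t$, we again find $\Phi>0$. Hence $\vartheta_-<\vartheta_+$ for $\alpha\geq0$.

\section*{Appendix C: Dynamical instability}

Let $P<0$. We show that some Bloch sector contains an eigenvalue $\omega^2\notin[0,\infty)$.

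If $G\leq0$, take a small $\theta>0$. In this sector $L_+$ is positive and $L_-$ has a negative direction. The minimum of $Q_-[Y]/\langle Y,L_+^{-1}Y\rangle$ is then negative. By the usual variational principle \cite{VK}, it is an eigenvalue $\omega^2$.

If $G>0$, both operators are indefinite, and we use the periodic Evans function \cite{Gardner1993},
\[
\mathcal D(\zeta,\theta)=\det[\mathcal M(\zeta)+e^{i\theta}].
\]
Here $\mathcal M(\zeta)$ is the $8\times8$ transfer matrix of $L_-L_+X=\zeta X$ over one period. The function $\mathcal D$ is analytic in both variables, and its zeros in $\zeta$ form the discrete set of eigenvalues $\omega^2$ in the sector $\theta$. At $\zeta=0$ the system is triangular in $(X,L_+X)$. So $\mathcal D(0,\theta)$ is the product of the Floquet determinants of $L_+$ and $L_-$.

Suppose that all eigenvalues are nonnegative for all real $\theta$. Take $\theta_0=\vartheta_+\in(0,2\pi)$, and let $r$ be the order of the zero of $\mathcal D(\zeta,\theta_0)$ at $\zeta=0$. This order is at least the dimension of the kernel of $L_+$ in that sector. Thus $r\geq1$, and $r\geq2$ if $\vartheta_+=\pi$, because both solutions of $\cH_+\eta=0$ are then antiperiodic.

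By the Weierstrass preparation theorem, near $(0,\theta_0)$ the function $\mathcal D$ is a nonvanishing factor times $\prod_{i=1}^r[\zeta-\zeta_i(\theta)]$, and $\sum_i\zeta_i(\theta)$ is analytic. This sum is nonnegative for real $\theta$ and vanishes at $\theta_0$, so it is $O((\theta-\theta_0)^2)$. Each $\zeta_i$ is nonnegative and obeys the same bound. Therefore
\begin{equation}
\mathcal D(0,\theta)=O\big((\theta-\theta_0)^{2r}\big).
\label{eq:evans}
\end{equation}

On the other hand, $e^{i\theta_0}\neq1$, and $e^{i\theta_0}$ is not a multiplier of $\cH_-$:
\begin{itemize}
\item In regions I and III, $\vartheta_+$ and $\vartheta_-$ are distinct and lie in the same interval, $(0,\pi)$ or $(\pi,2\pi)$.
\item In the interior of region II, the multipliers of $\cH_-$ are off the unit circle, by Appendix A.
\item At the endpoints of region II they equal $-1$, while $\vartheta_+\neq\pi$ by Appendix B.
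\end{itemize}
The only factor of $\mathcal D(0,\theta)$ that vanishes at $\theta_0$ is thus $\cos\theta-\cos\vartheta_+$. Its zero has order one if $\vartheta_+\neq\pi$, and order two if $\vartheta_+=\pi$. Both cases contradict Eq.~(\ref{eq:evans}), so the array is dynamically unstable.

The zeros of $\mathcal D$ depend continuously on $\theta$. In both cases above, the unstable sectors therefore include an open interval, which contains an allowed value $\pi l/j$ for every sufficiently large $j$.

\section*{Appendix D: Gauge field and counter-rotating arrays}

Let $P>0$, and fix $\mu$, $\nu$, and the period. For every $k_\ell$, Eq.~(\ref{eq:stat}) can be restricted to functions with $\psi(x+2K)=-\psi(x)$ and $\psi(-x)=-\psi^*(x)$. This class contains the array (\ref{eq:array}). The linearization at $k_\ell=0$ is $L_+$, whose only zero mode $\psi'$ has the opposite reflection symmetry. The implicit function theorem therefore gives a smooth branch of solutions for small $k_\ell$.

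Along the branch, $\psi$ and $\psi'$ remain nonzero, and the potentials (\ref{eq:Vgen}) vary continuously in the uniform norm. At $k_\ell=0$, both $\cH_\pm$ are strictly positive on the whole line, because $P>0$ and $G<0$. They remain so in an interval of $k_\ell$. In that interval, Eq.~(\ref{eq:square}) shows that $Q_\pm\geq0$ on every ring, with equality only for the zero modes.

The counter-rotating arrays are given by Eq.~(\ref{eq:array}) with $m=1/m_0>1$, since
\[
\sn(x,m)=\sqrt{m_0}\,\sn(\sqrt m\,x,m_0),\qquad \cn(x,m)=\dn(\sqrt m\,x,m_0),\qquad \dn(x,m)=\cn(\sqrt m\,x,m_0).
\]
Now $\psi'$ vanishes at the zeros of $\dn x$. The function $X=\operatorname{sgn}(\dn x)\,\psi'$ is continuous and solves $L_+X=0$ between these zeros, so $Q_+[X]=0$. It is orthogonal to $\psi$, because $n=B+2$ at every such zero. If $Q_+$ were nonnegative on the orthogonal complement of $\psi$, then $X$ would be a minimizer and would satisfy $L_+X\propto\psi$. It would then be smooth, whereas it has corners. So $Q_+$ has a negative direction that conserves the particle number, and the array is not metastable.

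The identity (\ref{eq:s1}) remains valid for $m>1$. Here $\cn x>0$ and $z\leq1/m$, so $s_1$ is positive everywhere. If $\beta<0$, it follows that $\cH_->0$, and hence that $L_-\geq0$ with kernel spanned by $\psi$. The minimum of $Q_+[X]/\langle X,L_-^{-1}X\rangle$ over $X\perp\psi$ is then a negative eigenvalue $\omega^2$ \cite{VK}. In physical units, the condition $\beta<0$ reads $gn_{\min}>\hbar\Omega(1+3m_0)/2$.

\end{document}
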